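\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}

\title[Complex Busemann--Petty type problems and the disc]{Complex Busemann--Petty type problems\\ and a characterization of the disc}
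\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Busemann--Petty type problem for the complex $L_p$-intersection body operators is solved for every parameter body $C\subset\CC$, origin-symmetric or not. In $\CC^n$, $n\ge2$, the answer is affirmative precisely when $n=2$, $p<0$ and $C$ is a disc centred at the origin. This settles the case left open by Ellmeyer and Hofst\"atter.
\end{abstract}

\maketitle

\section{Introduction}

Busemann and Petty \cite{BP} asked whether an origin-symmetric convex body whose central hyperplane sections all have smaller volume than those of another such body must itself have smaller volume. This is true exactly up to dimension four (see \cite{GKS} for a unified proof and the history). \emph{Shephard's problem}, in which sections are replaced by projections, has an affirmative answer only up to dimension two \cite{Pe,Sch}. The hypothesis of the first problem is an inclusion of intersection bodies, as observed by Lutwak \cite{Lu88}, and that of the second is an inclusion of projection bodies. The same question has since been studied for other operators, among them centroid bodies \cite{Lu90}, $L_p$-intersection bodies \cite{YY} and the operator given by complex hyperplane sections \cite{KKZ}.

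This article concerns two families of operators on $\CC^n$, $n\geq2$, which are parametrized by a planar convex body. We write $h_K$, $\rho_K$ and $S_K$ for the support function, the radial function and the surface area measure of $K$. Moreover, $\V_{2n}$ is the volume, $v\cdot u=\sum_j v_j\overline{u_j}$, and $\DD\subset\CC$ is the unit disc. Call a pair $(C,p)$ \emph{admissible} if $C\neq\{0\}$ is a compact convex subset of $\CC$ with the origin in its relative interior, $-\dim C<p\le1$ and $p\ne0$. For such a pair, put
\[
 (\J_{C,p}f)(u)=\int_{\Sph^{2n-1}}h_C(v\cdot u)^p f(v)\,dv,\qquad u\in\Sph^{2n-1}.
\]
The \emph{complex projection body} $\Pi_CK$ of Abardia and Bernig \cite{AB} and the \emph{complex $L_p$-intersection body} $\I_{C,p}K$ of Ellmeyer and Hofst\"atter \cite{EH1} are given by
\begin{equation}\label{eq:ops}
 h_{\Pi_CK}=\frac12\,\J_{C,1}S_K
 \qquad\text{and}\qquad
 \rho_{\I_{C,p}K}^{-p}=\frac1{2n+p}\,\J_{C,p}\,\rho_K^{2n+p}.
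\end{equation}
Up to normalization, $\I_{C,1}K$ is the polar of Haberl's complex centroid body \cite{Ha}.

These operators are not injective, so the bodies to be compared have to be restricted. Let $\pi_{k,l}$ be the orthogonal projection onto the spherical harmonics of bi-degree $(k,l)$. Following \cite{EH2}, let $\Inj(\J_{C,p})$ be the space of measures $\mu$ on $\Sph^{2n-1}$ such that, for all $k,l$, $\pi_{k,l}\J_{C,p}\mu=0$ implies $\pi_{k,l}\mu=0$. The \emph{injectivity set} $\KK(\I_{C,p})$ consists of the convex bodies $K$ with the origin in their interior and $\rho_K^{2n+p}\in\Inj(\J_{C,p})$. For the polar projection body operator $\Pi_C^\circ$ we set $p=1$, and $\KK(\Pi_C^\circ)$ consists of the convex bodies with non-empty interior and $S_K\in\Inj(\J_{C,1})$.

\begin{Problem}[\cite{EH2}]\label{prob}
Let $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$. Is it true for all $K,L\in\KK(\Phi)$ that
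\[
 \Phi K\subseteq\Phi L\quad\Longrightarrow\quad -p\,\V_{2n}(K)\le -p\,\V_{2n}(L)\,?
\]
\end{Problem}

For $C=[-1,1]$ this is a question about the real operators, treated in \cite{Pe,Sch,Lu90,YY}. For two-dimensional $C$, the best previous result we know of is the following one, which builds on embedding theorems of Koldobsky, K\"onig and Zymonopoulou \cite{KKZ}.

\begin{theorem}[{Ellmeyer--Hofst\"atter \cite[Thm.~A]{EH2}}]\label{thm:EH}
Let $(C,p)$ be admissible, with $C$ origin-symmetric and two-dimensional. Problem~\ref{prob} has a negative answer if $n\ge3$ or $p>0$. It has an affirmative answer if $n=2$, $p<0$ and $C=\DD$.
\end{theorem}

Thus, for $n=2$ and $p<0$, the only two-dimensional $C$ for which the answer was known is the disc. Our main result decides all remaining cases and needs no symmetry of $C$.

\begin{MainTheorem}\label{thm:A}
Let $n\ge2$, let $(C,p)$ be admissible and let $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$. Then Problem~\ref{prob} has an affirmative answer if and only if $n=2$, $p<0$ and $C$ is a disc centred at the origin.
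\end{MainTheorem}

The counterexamples in \cite{EH2} are $\Sph^1$-invariant, that is, invariant under multiplication by complex numbers of modulus one. For $n=2$ and $p<0$ there is no such pair, whatever $C$ is (see Proposition~\ref{prop:inv}). The bodies must therefore vary along complex lines, and the injectivity set allows them to do so only with frequencies that occur in $h_C^p$. Our second result shows that a single such frequency suffices, provided that its coefficient is not too large.

To state it, write $\avg f=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,d\theta$ and
\[
 g(\theta)=h_C(e^{i\theta})^p,\qquad \hat g(m)=\avg{g\,e^{-im\theta}},\qquad \gamma_m=\frac{|\hat g(m)|}{\hat g(0)}.
\]
Note that $g$ is integrable and $\hat g(0)>0$. Whenever $n=2$ and $p<0$, we abbreviate
\[
 s=-p\in(0,2),\qquad q=2-s,\qquad N=4-s=2+q,
\]
and denote points of $\CC^2$ by $x=(z,w)$. For $m\ge1$, let $E_m$ be the space of continuous functions $f:\Sph^3\to\RR$ such that, for each $v$, the function $\theta\mapsto f(e^{i\theta}v)$ is a linear combination of $1$, $\cos m\theta$ and $\sin m\theta$. Let $\KK_m$ be the class of smooth convex bodies $K\subset\CC^2$ with positive curvature, the origin in their interior and $\rho_K^N\in E_m$.

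\begin{MainTheorem}\label{thm:B}
Let $n=2$ and let $(C,p)$ be admissible with $p<0$. Suppose that $\gamma_m>0$ and that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $m\ge2$, $s\ge1$ and $\gamma_m<\frac12$;
\item $m\ge2$, $s<1$ and $\gamma_m<\beta_m:=\frac{m^2-q^2}{2q(m^2-q)}$;
\item $m=1$, $s<1$ and $\gamma_1<\frac{q^2-1}{2q^2}$;
\item $m=1$ and $\gamma_1\le\frac{s}{2(1+s)}$.
\end{enumerate}
Then $\KK_m\subseteq\KK(\I_{C,p})$, and there are $K,L\in\KK_m$ with $\I_{C,p}K\subseteq\I_{C,p}L$ and $\V_4(K)>\V_4(L)$.
\end{MainTheorem}

The proof of Theorem~\ref{thm:A} has three steps, which we now describe. From \cite{EH1,EH2} we use only Theorem~\ref{thm:EH} for $C=\DD$ and the multipliers of $\J_{C,p}$.

\subsection{Invariant bodies}
As already noted in \cite{EH1,EH2}, the shape of $C$ is irrelevant for $\Sph^1$-invariant bodies. We need this in the following form.

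\begin{proposition}\label{prop:inv}
Let $(C,p)$ be admissible, let $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$, and let $\Phi_\DD$ be the same operator with $C$ replaced by $\DD$. Then $\KK(\Phi_\DD)\subseteq\KK(\Phi)$, and $\Phi K=\hat g(0)^{-1/p}\,\Phi_\DD K$ for all $K\in\KK(\Phi_\DD)$.
\end{proposition}

Together with Theorem~\ref{thm:EH}, this gives the negative answer whenever $n\ge3$ or $p>0$. It also gives the affirmative answer for $C=r\DD$, $n=2$ and $p<0$, since $r\DD$ and $\DD$ have the same injectivity set.

\subsection{Test bodies}
Let $n=2$, $p<0$ and $1\le d\le2$. A convex function $U:\CC\to\RR$ is called a \emph{profile} of degree $d$ and frequency $m$ if
\[
 U(re^{i\theta})=r^d(u_0+u_1\cos m\theta)\quad\text{with}\quad |u_0|+|u_1|\le\frac N{N+d}.
\]
With $\|x\|_\infty=\max\{|z|,|w|\}$, a profile defines a deformation $K_U$ of the bidisc by
\begin{equation}\label{eq:KU}
 \rho_{K_U}(x)^N=\|x\|_\infty^{-N}\left(1-\frac{U(z)}{\|x\|_\infty^{d}}\right).
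\end{equation}

\begin{proposition}\label{prop:test}
Suppose that $\I_{C,p}K\subseteq\I_{C,p}L$ implies $\V_4(K)\le\V_4(L)$ for all $K,L\in\KK_m$. Then $\int_{\Sph^3}\psi\,\rho_{K_U}^s\,dv\ge0$ for every profile $U$ of frequency $m$ and every smooth $\psi\in E_m$ with $\J_{C,p}\psi\ge0$.
\end{proposition}

The perturbation argument behind this statement goes back to Schneider \cite{Sch} and Lutwak \cite{Lu88}. We apply the proposition to functions $\psi$ for which $\J_{C,p}\psi$ concentrates on one complex line. In the limit we obtain a lower bound for $\gamma_m$, and three choices of $U$ then yield Theorem~\ref{thm:B}. The integrals that arise in the limit are analogues of the regularized integrals of parallel section functions in \cite{GKS,KKZ}. One of the choices of $U$ makes them blow up, in the spirit of Koldobsky's second derivative test \cite{Ko}.

\subsection{Choice of the frequency}
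Finally, the convexity of $C$ forces some non-zero Fourier coefficient of $g$ to be small.

\begin{proposition}\label{prop:freq}
Let $(C,p)$ be admissible with $p<0$. If $C$ is not a disc centred at the origin, then there is $m\ge1$ with $\gamma_m>0$ for which one of the conditions \textup{(i)--(iv)} of Theorem~\ref{thm:B} holds.
\end{proposition}

Theorem~\ref{thm:B} and Proposition~\ref{prop:freq} give the negative answer in all cases not covered by the first step, and Theorem~\ref{thm:A} follows.

\subsection*{Plan of the article}
Section~\ref{sec:J} deals with $\J_{C,p}$ and contains the concentration argument. In Section~\ref{sec:I} we carry out the three steps for $\I_{C,p}$ and prove Theorem~\ref{thm:B}. The short Section~\ref{sec:Pi} treats $\Pi_C^\circ$.

\section{Analysis of the operator $\J_{C,p}$}\label{sec:J}

Spherical harmonics of bi-degree $(k,l)$ satisfy $Y(cv)=c^{k-l}Y(v)$ for $c\in\Sph^1$. By \cite[Prop.~3.4]{EH1} (see also \cite[Sec.~2]{EH2}), for every admissible pair we have $\pi_{k,l}\J_{C,p}=\lambda_{k,l}\pi_{k,l}$, where
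\begin{equation}\label{eq:mult}
 |\lambda_{k,l}|=2\pi^n\,|\hat g(k-l)|\,
 \frac{\Gamma\big(\frac{p+|k-l|}2+1\big)}{\Gamma\big(\frac{p+k+l}2+n\big)}
 \prod_{j=0}^{\min\{k,l\}-1}\Big|\frac{p-|k-l|}2-j\Big|.
\end{equation}
Here a quotient of two Gamma functions has been written as a product.

\begin{lemma}\label{lem:inj}
Let $(C,p)$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu\in\Inj(\J_{\DD,p})$, then $\J_{C,p}\mu=\hat g(0)\J_{\DD,p}\mu$ and $\mu\in\Inj(\J_{C,p})$.
\item If $n=2$, $p<0$ and $\gamma_m>0$, then $E_m\subseteq\Inj(\J_{C,p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the disc, $\lambda_{k,l}=0$ whenever $k\neq l$. Hence the measure $\mu$ in (a) is $\Sph^1$-invariant. We may therefore replace the kernel $h_C(v\cdot u)^p$ by its average over $v\mapsto cv$, $c\in\Sph^1$, which is $\hat g(0)|v\cdot u|^p$. Since $\hat g(0)>0$, both claims in (a) follow.

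For $f\in E_m$ we have $\pi_{k,l}f=0$ unless $k-l\in\{0,\pm m\}$. For these indices and $p<0$, no factor in \eqref{eq:mult} vanishes. This proves (b).
\end{proof}

For the rest of this section, let $n=2$, $p<0$ and $\J=\J_{C,p}$. From now on $dv$ is the rotation invariant \emph{probability} measure on $\Sph^3$, which changes $\J$ only by a positive factor. With respect to $dv$, the variable $|z|^2$ is uniformly distributed on $[0,1]$. Consequently, if $\phi$ is homogeneous of degree $-4$, integrable on $\Sph^3$, and depends only on $z$ and $|w|$, then
\begin{equation}\label{eq:chart}
 \int_{\Sph^3}\phi\,dv=\frac1\pi\int_\CC\phi(z,1)\,dz .
\end{equation}

We extend the argument $f$ of $\J$ to $\CC^2\setminus\{0\}$ with degree of homogeneity $-N$, and $\J f$ with degree $-s$. The integrand defining $\J f$ is then homogeneous of degree $-4$ in $v$. A linear substitution in an integral of such a function over $\Sph^3$ only produces the inverse of the Jacobian. Thus, for $\eta>0$ and $f^\eta(z,w)=f(z,\eta w)$,
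\begin{equation}\label{eq:scale}
 (\J f^\eta)(z,w)=\eta^{-2}(\J f)(z,w/\eta).
\end{equation}
This lets us invert $\J$ explicitly on some polynomials.

\begin{lemma}\label{lem:pre}
Let $m\ge0$, $j\ge1$, and suppose that $\hat g(m)$ is real and positive. Then there is a smooth function $\psi_{m,j}$, equal to $z^m$ times a function of $|z|^2$ and $|w|^2$, such that $\J\psi_{m,j}=z^m|z|^{2j}$ on $\Sph^3$ and
\[
 \psi_{m,j}(e^{i\theta},0)=\frac{m^2-q^2}{2\hat g(m)(m+2j-q)}\,e^{im\theta}.
\]
\end{lemma}

\begin{proof}
The spherical harmonic $z^m$ is an eigenfunction of $\J$. Evaluating at $(1,0)$, we find the eigenvalue
\begin{equation}\label{eq:eig}
 \lambda_m=\hat g(-m)\int_{\Sph^3}|z|^{m-s}\,dv=\frac{2\hat g(m)}{m+q}.
\end{equation}
Put $y=(m-q)/2$, so that $(m+s)/2=y+1>0$. By \eqref{eq:scale} with $\eta^2=\tau$,
\[
 \J\Big[\tau^{-y}z^m\big(|z|^2+\tau|w|^2\big)^{-(N+m)/2}\Big]=\lambda_m\,z^m\big(\tau|z|^2+|w|^2\big)^{-y-1}.
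\]
We differentiate $j$ times at $\tau=1$. Writing $(y)_j=y(y+1)\cdots(y+j-1)$, the right-hand side becomes $(-1)^j\lambda_m(y+1)_j\,z^m|z|^{2j}$ on $\Sph^3$. Let $\psi_{m,j}$ be the corresponding derivative of the function in square brackets, divided by $(-1)^j\lambda_m(y+1)_j$. Its value at $(e^{i\theta},0)$ is $e^{im\theta}$ times
\[
 \frac{(y)_j}{\lambda_m(y+1)_j}=\frac{y}{\lambda_m(y+j)}=\frac{m^2-q^2}{2\hat g(m)(m+2j-q)}.\qedhere
\]
\end{proof}

We come to the concentration argument. Let $Y(x)=|x|^{-s-1}\re z$. This function serves to remove a linear term, which is needed only for $m=1$.

\begin{proposition}\label{prop:crit}
Let $m\ge1$ and suppose that $\hat g(m)$ is real and positive. Let $F:\CC^2\setminus\{0\}\to\RR$ be continuous, homogeneous of degree $-s$, and depend only on $z$ and $|w|$. Assume that
\[
 F(z,1)=1-b\re z+O(|z|^\kappa)\qquad(z\to0),
\]
where $q<\kappa\le2$ and $b\in\RR$, with $b=0$ if $m\ge2$. Put
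\[
 H(\theta)=\int_0^\infty\big(1-(F+bY)(re^{i\theta},1)\big)\,r^{-1-q}\,dr.
\]
If $\int_{\Sph^3}\psi F\,dv\ge0$ for all smooth $\psi\in E_m$ with $\J\psi\ge0$, then
\begin{equation}\label{eq:crit}
 \Big|(m^2-q^2)\avg{H\cos m\theta}+\frac{(1+q)b}2\Big|\le\gamma_m\,q^2\avg H .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\sigma\in\{-1,1\}$ and $\varepsilon>0$. By the Weierstrass theorem, there is a polynomial $Q(t)=\sum_{j\ge1}Q_jt^j$ with $t^{1+m/2}\le Q(t)\le t^{1+m/2}+\varepsilon t$ on $[0,1]$. Set
\[
 \psi=\sum_jQ_j\psi_{0,j}+\sigma\re\psi_{m,1}.
\]
On $\Sph^3$ we have $\J\psi=Q(|z|^2)+\sigma|z|^2\re z^m\ge0$. Each $\psi^\eta$ is smooth, lies in $E_m$ and, by \eqref{eq:scale}, satisfies $\J\psi^\eta\ge0$. Hence $\int\psi^\eta F\,dv\ge0$. We compute the limit of this integral as $\eta\to0$.

Since $Q(0)=0$, we have $(\J\psi^\eta)(0,1)=0$. As $\psi^\eta$ depends only on $z$ and $|w|$, formula \eqref{eq:chart} turns this into
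\[
 0=\hat g(0)\int_{\Sph^3}|w|^{-s}\psi^\eta\,dv=\frac{\hat g(0)}\pi\int_\CC\psi(z,\eta)\,dz .
\]
Using \eqref{eq:chart} again, we obtain for $\widetilde F=F+bY$ that
\[
 \int_{\Sph^3}\psi^\eta\widetilde F\,dv=\frac1\pi\int_\CC\psi(z,\eta)\big(\widetilde F(z,1)-1\big)\,dz .
\]
The integrand is bounded by a constant multiple of $|z|^{-2-q}\min\{|z|^\kappa,1\}$, uniformly in $\eta$, and this bound is integrable. By dominated convergence and Lemma~\ref{lem:pre},
\begin{equation}\label{eq:lim1}
 \lim_{\eta\to0}\int_{\Sph^3}\psi^\eta\widetilde F\,dv
 =-2\avg{\psi(e^{i\theta},0)H}
 =\frac{q^2\Sigma}{\hat g(0)}\avg H-\frac{\sigma(m^2-q^2)\avg{H\cos m\theta}}{\hat g(m)(m+2-q)},
\end{equation}
where
\[
 \Sigma=\sum_j\frac{Q_j}{2j-q}=\frac12\int_0^1Q(t)\,t^{-1-q/2}\,dt=\frac1{m+2-q}+O(\varepsilon).
\]

If $m=1$, we also need the contribution of $Y$. On $\Sph^3$ we have $Y=\re z$, and $\J$ acts on the harmonics of bi-degrees $(1,0)$ and $(0,1)$ by the real number $\lambda_1$ from \eqref{eq:eig}. The $\Sph^1$-invariant part of $\J\psi^\eta$ is orthogonal to $Y$. So, by \eqref{eq:scale} and with $t=|w|^2$,
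\[
 \lambda_1\int_{\Sph^3}\psi^\eta Y\,dv=\int_{\Sph^3}(\J\psi^\eta)Y\,dv
 =\frac\sigma{2\eta^2}\int_0^1(1-t)^2\Big(1-t+\frac t{\eta^2}\Big)^{-(s+3)/2}dt .
\]
Substituting $t=\eta^2t'$, we see that the right-hand side tends to $\sigma/(s+1)$. Hence
\begin{equation}\label{eq:lim2}
 \lim_{\eta\to0}\int_{\Sph^3}\psi^\eta Y\,dv=\frac{\sigma(1+q)}{2\hat g(1)(3-q)} .
\end{equation}

Now insert \eqref{eq:lim1} and \eqref{eq:lim2} into $\int\psi^\eta(\widetilde F-bY)\,dv\ge0$, let $\varepsilon\to0$, and multiply by $\hat g(m)(m+2-q)$. The two choices of $\sigma$ give \eqref{eq:crit}.
\end{proof}

\section{The problem for complex $L_p$-intersection bodies}\label{sec:I}

\subsection{Invariant bodies}
Proposition~\ref{prop:inv} for $\I_{C,p}$ follows from \eqref{eq:ops} and Lemma~\ref{lem:inj}(a), applied to $\mu=\rho_K^{2n+p}\,dv$. In the remainder of this section, $n=2$ and $p<0$.

\subsection{Test bodies}
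We first approximate $K_U$ within $\KK_m$ and then perturb the approximating bodies.

\begin{lemma}\label{lem:approx}
For every profile $U$ of frequency $m$ there are bodies $K_j\in\KK_m$ with $\rho_{K_j}\to\rho_{K_U}$ uniformly on $\Sph^3$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $U$, and regard $U$ as a function on $\CC^2$ that does not depend on $w$. Choose smooth probability densities $\chi_j$ on the unitary group $\mathrm U(2)$ whose supports shrink to the identity, and put
\[
 A_j(x)=\frac{|x|^d}j+\int_{\mathrm U(2)}\|\vartheta x\|_\infty^d\,\chi_j(\vartheta)\,d\vartheta,\qquad
 B_j(x)=\int_{\mathrm U(2)}U(\vartheta x)\,\chi_j(\vartheta)\,d\vartheta .
\]
These functions are convex and homogeneous of degree $d$. They are smooth off the origin, because $\mathrm U(2)$ acts transitively on $\Sph^3$. Moreover, $A_j$ is $\Sph^1$-invariant, $B_j|_{\Sph^3}\in E_m$, and $B_j<\frac N{N+d}A_j$ off the origin.

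Consider $P(A,B)=A(1-B/A)^{-d/N}$ on the cone where $A>0$ and $t=B/A<\frac N{N+d}$. Since $t\mapsto(1-t)^{-d/N}$ is convex, so is $P$. Furthermore,
\[
 \partial_AP=(1-t)^{-d/N-1}\Big(1-\frac{N+d}N\,t\Big)>0,\qquad \partial_BP=\frac dN(1-t)^{-d/N-1}>0 .
\]
By the chain rule, the Hessian of $f_j=P(A_j,B_j)$ at $x\neq0$ is at least $j^{-1}\partial_AP$ times the Hessian of $|x|^d$. It is therefore positive semi-definite, and positive on all vectors that are not real multiples of $x$. Hence $K_j=\{f_j\le1\}$ is a smooth convex body with positive curvature. Finally,
\[
 \rho_{K_j}^N=f_j^{-N/d}=A_j^{-N/d}\,(1-B_j/A_j)
\]
lies in $E_m$ and converges uniformly on $\Sph^3$ to \eqref{eq:KU}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $K\in\KK_m$ and define $L_t$ by $\rho_{L_t}^N=\rho_K^N+t\psi$. Positive curvature is stable under small $C^2$ perturbations, so $L_t\in\KK_m$ for small $t>0$. Since $\J\psi\ge0$ and $p<0$, \eqref{eq:ops} gives $\I_{C,p}K\subseteq\I_{C,p}L_t$. By assumption, $\V_4(L_t)\ge\V_4(K)$. Now $\V_4(L_t)$ is a fixed positive multiple of $\int(\rho_K^N+t\psi)^{4/N}dv$. Differentiating at $t=0$ yields $\int\psi\,\rho_K^s\,dv\ge0$. The claim follows from Lemma~\ref{lem:approx}.
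\end{proof}

The next lemma supplies the profiles.

\begin{lemma}\label{lem:convex}
Let $1\le d\le2$. Put $a=d/(m^2-d)$ if $m\ge2$, and $a=1$ if $m=1$. Then $0<a\le1$, and the function $re^{i\theta}\mapsto r^d(1+a\cos m\theta)$ is convex on $\CC$.
\end{lemma}

\begin{proof}
The bounds on $a$ are clear. Let $c=\cos m\theta$ and $u=1+ac\ge0$. In the polar orthonormal frame, the Hessian is
\[
 r^{d-2}\begin{pmatrix}d(d-1)\,u&(d-1)\,u'\\(d-1)\,u'&d\cdot u+u''\end{pmatrix}.
\]
The lower right entry of the matrix equals $d(1-c)$ if $m\ge2$, and $d+(d-1)c$ if $m=1$. So both diagonal entries are non-negative. The determinant of the matrix is $(d-1)D$, where
\[
 D=\begin{cases}(1-c)\big[d^2(1+ac)-(d-1)a^2m^2(1+c)\big],&m\ge2,\\[2pt]
 (1+c)\big[d^2-d+1+(d^2-1)c\big],&m=1.\end{cases}
\]
The first bracket is affine in $c$. It takes the value $d^2(1-a)\ge0$ at $c=-1$ and the value $am^2(d-2(d-1)a)\ge0$ at $c=1$. The second bracket is at least $2-d\ge0$. Thus the function is convex on all lines that miss the origin and, by continuity, on $\CC$.
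\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inclusion $\KK_m\subseteq\KK(\I_{C,p})$ follows from Lemma~\ref{lem:inj}(b). For $c\in\Sph^1$ we have $\I_{cC,p}K=\overline c\,\I_{C,p}K$, and rotating $C$ does not change $\gamma_m$. We may therefore assume that $\hat g(m)$ is real and positive.

Suppose that $\KK_m$ contains no pair $K,L$ as in the theorem. By Proposition~\ref{prop:test}, we may apply Proposition~\ref{prop:crit} to $F=\rho_{K_U}^s$ for every profile $U$ of frequency $m$ for which $F$ has the required expansion. We show that none of (i)--(iv) can hold.

Let $\alpha=s/N\in(0,1)$ and write $1-(1-t)^\alpha=\sum_{j\ge1}c_jt^j$. Then $c_1=\alpha$, and $0<c_j\le\alpha(1-\alpha)/j$ for $j\ge2$. With $R=\max\{1,r\}$, formula \eqref{eq:KU} gives
\begin{equation}\label{eq:series}
 1-F(re^{i\theta},1)=1-R^{-s}+\sum_{j\ge1}c_j\,U(e^{i\theta})^j\,r^{jd}R^{-s-jd}.
\end{equation}
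Since $s+q=2$, we have, for $jd>q$,
\[
 \int_0^\infty(1-R^{-s})\,r^{-1-q}dr=\frac s{2q},\qquad
 \omega_j:=\int_0^\infty r^{jd-1-q}R^{-s-jd}\,dr=\frac1{jd-q}+\frac12 .
\]
If $d>q$, then Proposition~\ref{prop:crit} applies with $b=0$ and $\kappa=d$, and
\begin{equation}\label{eq:H}
 H(\theta)=\frac s{2q}+\sum_{j\ge1}c_j\,\omega_j\,U(e^{i\theta})^j .
\end{equation}

\medskip\noindent
\emph{Conditions \textup{(ii)} and \textup{(iii)}, and condition \textup{(i)} with $s=1$.} Here $q\ge1$. For $q<d\le2$, take $U=\frac14r^d(1+a\cos m\theta)$ with $a=a(d)$ from Lemma~\ref{lem:convex}. This is a profile, since $\frac12\le\frac N{N+d}$. As $d\downarrow q$, the sum of all terms in \eqref{eq:H} except the one with $j=1$ stays bounded. Hence, uniformly in $\theta$,
\[
 (d-q)H(\theta)\to\frac\alpha4\big(1+a(q)\cos m\theta\big).
\]
In the limit, \eqref{eq:crit} yields $\gamma_m\ge|m^2-q^2|\,a(q)/(2q^2)$. For $m\ge2$ the right-hand side is $\frac{m^2-q^2}{2q(m^2-q)}$, which equals $\frac12$ when $q=1$. For $m=1$ it is $\frac{q^2-1}{2q^2}$. So none of these conditions holds.

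\medskip\noindent
\emph{Condition \textup{(i)} with $s>1$.} Here $q<1$. Take $d=1$ and $U=u_0\,r\,u(\theta)$, where
\[
 u=1+a\cos m\theta,\qquad a=\frac1{m^2-1},\qquad u_0=\frac N{(N+1)(1+a)}.
\]
This is a profile by Lemma~\ref{lem:convex}. For $j\ge1$, the function $u^{j-1}$ is a non-decreasing function of $\cos m\theta$. Chebyshev's integral inequality for the probability measure $u\,d\theta/2\pi$ therefore gives
\[
 \avg{u^j\cos m\theta}\ge\avg{u^j}\avg{u\cos m\theta}=\frac a2\avg{u^j}.
\]
By \eqref{eq:H}, it follows that $\avg{H\cos m\theta}\ge\frac a2T$, where
\[
 T:=\avg H-\frac s{2q}\ge\alpha\,\omega_1u_0=\frac{s(3-q)(m^2-1)}{2(1-q)(3+q)m^2}.
\]
Hence \eqref{eq:crit} implies
\[
 \gamma_m\ge\frac{m^2-q^2}{2q^2(m^2-1)}\Big(1+\frac s{2qT}\Big)^{-1}\ge\frac{m^2-q^2}{2(\xi m^2-q^2)},
\]
where
\[
 \xi=q^2+\frac{q(1-q)(3+q)}{3-q}=1-\frac{(1-q)^2(3+2q)}{3-q}.
\]
As $q^2<\xi\le1$, we conclude that $\gamma_m\ge\frac12$. So (i) does not hold.

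\medskip\noindent
\emph{Condition \textup{(iv)}.} If $q\ge\frac43$, then $\frac s{2(1+s)}\le\frac15<\frac7{32}\le\frac{q^2-1}{2q^2}$. In this case (iv) implies (iii), which has been excluded.

Let now $q<\frac43$, and take the profile $U=\frac23\re z$ of degree $d=1$. Proposition~\ref{prop:crit} applies with $b=\frac23\alpha$ and $\kappa=2$. The term $j=1$ of \eqref{eq:series} and the term $-bY$ together contribute $b\cos\theta$ times
\[
 \int_0^\infty r^{-q}\big(R^{-s-1}-(1+r^2)^{-(s+1)/2}\big)\,dr=\frac12
\]
to $H$. Indeed, substituting $t=r/\sqrt{1+r^2}$ in the second summand shows that the integral over $(\varepsilon,\infty)$ equals $\frac12-\int_{\varepsilon/\sqrt{1+\varepsilon^2}}^{\varepsilon}t^{-q}dt$, which tends to $\frac12$. Therefore
\[
 H(\theta)=\frac s{2q}+\frac\alpha3\cos\theta+\sum_{j\ge2}c_j\,\omega_j\Big(\frac23\Big)^j\cos^j\theta ,
\]
and \eqref{eq:crit} becomes
\begin{equation}\label{eq:m1}
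 \Big|\frac{\alpha(1+q)(3-q)}6+(1-q^2)\Sigma_{\rm o}\Big|\le\gamma_1q^2\Big(\frac s{2q}+\Sigma_{\rm e}\Big),
\end{equation}
with the positive sums
\[
 \Sigma_{\rm e}=\sum_{j\ge2\text{ even}}c_j\omega_j\Big(\frac23\Big)^j\avg{\cos^j\theta},\qquad
 \Sigma_{\rm o}=\sum_{j\ge3\text{ odd}}c_j\omega_j\Big(\frac23\Big)^j\avg{\cos^{j+1}\theta}.
\]
Since $q<\frac43$, we have $\alpha\ge\frac15$, and hence $c_j\le\frac{4\alpha}{5j}$ for $j\ge2$. Also, $\omega_2\le2$ and $\omega_j\le\frac{11}{10}$ for $j\ge3$, while $\avg{\cos^j\theta}\le\frac38$ for $j\ge4$. Summing geometric series, we get
\[
 \Sigma_{\rm e}\le\frac{4\alpha}5\Big(\frac29+\frac{11}{300}\Big)<0.21\,\alpha,\qquad
 \Sigma_{\rm o}\le\frac{4\alpha}5\cdot\frac{11}{150}<0.06\,\alpha .
\]
Assume (iv). As $qs\le1$, we then have $\gamma_1q\le\frac1{2(3-q)}$. Using $s=\alpha(2+q)$, we find that the right-hand side of \eqref{eq:m1} is at most
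\[
 \alpha\,\frac{1+0.71\,q}{2(3-q)}<\begin{cases}0.43\,\alpha,&0<q\le1,\\0.59\,\alpha,&1<q<\frac43.\end{cases}
\]
The left-hand side is at least $\frac12\alpha$ in the first range, and at least $\big(\frac{35}{54}-\frac79\cdot0.06\big)\alpha>0.6\,\alpha$ in the second. This contradiction completes the proof.
\end{proof}

\subsection{Choice of the frequency}
Only the case where $g$ is a trigonometric polynomial requires work. There we bound the leading coefficient by means of one point of $C$ that is farthest from the origin.

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
For $s<1$, the numbers $\beta_m$, $m\geq2$, increase with $m$. Moreover,
\[
 \beta_3-\frac17-\frac{3s}{10}=\frac{70-208s+160s^2+42s^3}{140(2-s)(7+s)}>0,
\]
because $208^2<4\cdot70\cdot160$. Thus
\begin{equation}\label{eq:beta}
 \beta_m>\frac17+\frac{3s}{10}\ge\sqrt{\frac{6s}{35}}\qquad\text{for } m\ge3,\ s<1.
\end{equation}

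Suppose that $\gamma_m>0$ for infinitely many $m$. By the Riemann--Lebesgue lemma, one of these $m\ge3$ satisfies $\gamma_m<\frac17$, and then (i) or (ii) holds. This covers segments $C$, for which $g$ is unbounded.

We may thus assume that $\dim C=2$ and that $g$ is a strictly positive trigonometric polynomial. Its degree $M$ is at least one, since $C$ is not a disc centred at the origin. Averaging $g$ over $M$ equally spaced points gives $\hat g(0)+2\re(\hat g(M)e^{iM\theta})>0$ for all $\theta$. This is Fej\'er's classical bound $\gamma_M<\frac12$ (cf.~\cite{Fe}). So (i) holds with $m=M$ if $M\ge2$ and $s\ge1$.

For the other cases, rotate and dilate $C$ so that $1\in C\subseteq\DD$. This does not affect the numbers $\gamma_m$. Then $\cos\theta\le h_C(e^{i\theta})\le1$, and so $G=g-1$ satisfies
\begin{equation}\label{eq:G}
 G\ge0,\qquad G(0)=0,\qquad G(\theta)\le(\cos\theta)^{-s}-1\quad\text{for }|\theta|<\tfrac\pi2 .
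\end{equation}

\medskip\noindent
\emph{The case $M=1$.} Here $G=\ell_0(1-\cos\theta)$ with $\ell_0>0$. Letting $\theta\to0$ in \eqref{eq:G} gives $\ell_0\le s$. Hence $\gamma_1=\frac{\ell_0}{2(1+\ell_0)}\le\frac s{2(1+s)}$, which is (iv).

\medskip\noindent
\emph{The case $M\ge3$, $s<1$.} The function $e^{iM\theta}G$ is a polynomial in $e^{i\theta}$ with leading coefficient $\hat g(M)$. By Jensen's formula,
\[
 |\hat g(M)|^2\le\exp\big(2\avg{\log G}\big)=G_+G_-,
\]
where $G_+$ and $G_-$ are the geometric means of $G$ over $(-\frac\pi2,\frac\pi2)$ and $(\frac\pi2,\frac{3\pi}2)$, respectively. On the first interval, \eqref{eq:G} and Bernoulli's inequality give
\[
 G\le s\Big(\frac1{\cos\theta}-1\Big)\le\frac{s\,\theta^2}{2\cos\theta}.
\]
The geometric means of $|\theta|$ and $\cos\theta$ over this interval are $\frac\pi{2e}$ and $\frac12$. Hence $G_+\le\frac{\pi^2s}{4e^2}$. The inequality between the geometric and the arithmetic mean gives $G_-\le2\avg G$. Since $\hat g(0)^2=(1+\avg G)^2\ge4\avg G$, we obtain
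\[
 \gamma_M^2\le\frac{\pi^2s}{8e^2}<0.17\,s<\frac{6s}{35}.
\]
By \eqref{eq:beta}, condition (ii) holds with $m=M$.

\medskip\noindent
\emph{The case $M=2$, $s<1$.} As $G$ is non-negative and has a double zero at $0$, we can write
\[
 G=(1-\cos\theta)(\ell_0+\ell_1\cos\theta+\ell_2\sin\theta),\qquad \ell_1^2+\ell_2^2\le\ell_0^2,\quad \ell_0>0.
\]
Expanding the product gives $\hat g(0)=1+\ell_0-\frac12\ell_1$ and
\[
 |\hat g(1)|=\tfrac12\sqrt{(\ell_1-\ell_0)^2+\ell_2^2}\le\ell_0,\qquad
 |\hat g(2)|=\tfrac14\sqrt{\ell_1^2+\ell_2^2}\le\tfrac14\ell_0 .
\]
Letting $\theta\to0$ in \eqref{eq:G} yields $\ell_0+\ell_1\le s$. Averaging \eqref{eq:G} over $\theta=\pm\frac\pi3$ and using $\ell_1\ge-\ell_0$ yields $\ell_0\le4(2^s-1)\le4s$. The first of these bounds implies $\hat g(0)\ge1-\frac s2+\frac32\ell_0$, so that
\begin{equation}\label{eq:deg2}
 \max\{\gamma_1,4\gamma_2\}\le\frac{2\ell_0}{2-s+3\ell_0}.
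\end{equation}
The right-hand side increases with $\ell_0$. Note also that $\beta_2=\frac{s(4-s)}{2(4-s^2)}\ge\frac{3s}8$. We distinguish three situations.

If $\gamma_1=0$, then $\ell_1=\ell_0$, and hence $\ell_0\le\frac s2$. By \eqref{eq:deg2}, $\gamma_2\le\frac s8<\beta_2$. So (ii) holds with $m=2$.

If $s\ge\frac15$, then $\ell_0\le4s$ and \eqref{eq:deg2} give $\gamma_2\le\frac{2s}{2+11s}$. This is smaller than $\beta_2$ if and only if $42s-7s^2>8$, which is true for $\frac15\le s<1$. Again (ii) holds with $m=2$.

Finally, if $\gamma_1>0$ and $s<\frac15$, then $\ell_0\le4(2^{1/5}-1)<\frac35$. By \eqref{eq:deg2} and $q>\frac95$,
\[
 \gamma_1\le\frac13<\frac{28}{81}<\frac{q^2-1}{2q^2},
\]
which is (iii).
\end{proof}

\section{The problem for complex projection bodies}\label{sec:Pi}

Only the first step is needed for $\Pi_C^\circ$, since here $p=1$.

\begin{proof}[Proof of Proposition~\ref{prop:inv} for $\Pi_C^\circ$]
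Let $K\in\KK(\Pi_\DD^\circ)$. Lemma~\ref{lem:inj}(a), applied to $\mu=S_K$, shows that $K\in\KK(\Pi_C^\circ)$ and, by \eqref{eq:ops}, that $\Pi_CK=\hat g(0)\Pi_\DD K$. Taking polars gives the claim.
\end{proof}

Every counterexample for $\Pi_\DD^\circ$ provided by Theorem~\ref{thm:EH} is therefore a counterexample for $\Pi_C^\circ$. This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
As observed in \cite{EH2}, the complex centroid body of \cite{Ha} satisfies $(\Gamma_CK)^\circ=\I_{C,1}\big(\V_{2n}(K)^{-1/(2n+1)}K\big)$. This rescaling of $K$ is a bijection of $\KK(\I_{C,1})$ that preserves the order of volumes. By Theorem~\ref{thm:A}, for every $n\ge2$ and every $C$ for which $(C,1)$ is admissible, there are thus $K,L\in\KK(\I_{C,1})$ with $\Gamma_CK\subseteq\Gamma_CL$ and $\V_{2n}(K)>\V_{2n}(L)$.
\end{remark}

\end{document}
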